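\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=15cm,textheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{^{-1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Generalized Baumslag-Solitar groups:\\ short proofs of Levitt's rank theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levitt proved that the rank of a generalized Baumslag-Solitar group is the first Betti number of its labelled graph plus the least number of vertices needed to meet all plateaux. We give a short proof of this formula, based only on the normal form theorem for graphs of groups. We also reprove his theorem that passing to a finite index subgroup never lowers the rank, by a single count which treats all primes alike.
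\end{abstract}

\section{Introduction and statement of results}

Let $\Gamma$ be a finite connected graph with a nonzero integer label at each end of each edge. Put a copy of $\Z$ on every vertex and edge, and let the labels describe the inclusions. The fundamental group of this graph of groups is the \emph{generalized Baumslag-Solitar (GBS) group} represented by $\Gamma$. Its rank, the least size of a generating set, was computed by Levitt \cite{Le}.

Two examples suggest the answer. In $\langle a,b,c\mid a^5=b^2,\ b^3=c^7\rangle$, the subgroup $\langle a,c\rangle$ contains $b^2$ and $b^3$, so $b$ is redundant. In $\langle a,b,c\mid a^5=b^2,\ b^4=c^7\rangle$, only even powers of $b$ reach the middle vertex from its neighbours. This vertex is a \emph{2-plateau}. In general, a $p$-plateau is a connected subgraph whose own labels are prime to $p$, and which can only be left through labels divisible by $p$ (Definition \ref{plateau}). Write $\mu(\Gamma)$ for the least number of vertices needed to meet all plateaux, and $\beta(\Gamma)$ for the first Betti number.

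\begin{thm}[Levitt; see Theorem \ref{rank}]\label{A}
The GBS group represented by $\Gamma$ has rank $\beta(\Gamma)+\mu(\Gamma)$.
\end{thm}

The hard part is the lower bound. The proof in \cite{Le}, which is the only one we know of, has two stages. Generating sets with exactly $\beta(\Gamma)$ hyperbolic elements are handled by applying Grushko's theorem to a quotient associated to each plateau. It must then be shown that such a set realizes the rank. This uses Dunwoody's factorization of morphisms of trees into folds and vertex morphisms \cite{Du}, an induction on the rank, Grushko's theorem again, and a second induction along the folding sequence.

We replace both stages by one lemma (Lemma \ref{fold}), whose only input is Britton's lemma. We record a generating system as a graph $X$ over $\Gamma$ with a set $S$ of marked vertices, and give it the cost $\beta(X)+|S|$. A mark supplies a whole vertex group, and whatever can be carried from the marks along edges comes at no cost. As long as some vertex has not received its whole group, two edges of $X$ can be identified without raising the cost. When this stops, the marks meet every plateau. No intermediate group has to be studied.

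The scheme goes back to Stallings \cite{St1,St2}. Our graphs are instances of the $\mathbb A$-graphs of Kapovich, Weidmann and Myasnikov, and the closest model for the argument is their proof of Grushko's theorem \cite[Section 6]{KWM}. Trading a loop for an elliptic generator is a step in that proof and in Levitt's. What we add is to let the marks determine the vertex groups and to count marks rather than ranks, so that non-trivial edge groups cause no extra work. For the upper bound we keep Levitt's argument.

\begin{thm}[Levitt; see Theorem \ref{index}]\label{B}
A GBS group has no finite index subgroup of smaller rank.
\end{thm}

As in \cite{Le}, Theorem \ref{A} turns this into a statement about a map of finite graphs. Its proof in \cite[Section 5]{Le} is long because of 2-plateaux, which lead to an induction with many cases and to two families of exceptional maps. We orient $\Gamma$ away from a well-chosen vertex with fewest preimages, and compute Euler characteristics. There is no induction and no exceptional map.

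Our proofs apply to every labelled graph, reduced or not, and include the elementary groups.

\section{Preliminaries}\label{prel}

All the facts in this section are in \cite[I.5]{Se}.

An oriented edge $e$ has an origin $o(e)$, a terminus $t(e)$, and an opposite $\tilde e\neq e$. Morphisms of graphs take vertices to vertices and edges to edges. We write $\chi$ for the Euler characteristic, so $\beta=1-\chi$ for a finite connected graph, and $m\wedge n$ for the positive gcd.

A \emph{labelled graph} is a finite connected graph $\Gamma$, with vertex set $V$, in which every oriented edge $e$ carries an integer $\lambda_e\ne0$, thought of as sitting near $o(e)$. Let $\Pi$ be the group generated by symbols $a_v$ ($v\in V$) and by the oriented edges, subject to
\[
\tilde e=e\m,\qquad e\m\, a_{o(e)}^{\lambda_e}\, e=a_{t(e)}^{\lambda_{\tilde e}} .
\]
The GBS group $G$ is obtained from $\Pi$ by killing the edges of a maximal subtree. The remaining edges, each taken with one orientation, are the \emph{stable letters}. Together with the $a_v$ they form a \emph{standard generating set}. The group $A_v=\langle a_v\rangle$ is infinite cyclic, both in $\Pi$ and in $G$.

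A \emph{word} from $v$ to $w$ is an expression $g_0e_1g_1\cdots e_ng_n$, where $e_1\cdots e_n$ is a path from $v$ to $w$, with $g_0\in A_v$ and $g_i\in A_{t(e_i)}$. The values of the words from $v$ to $v$ form a subgroup $\Pi_v$ of $\Pi$, which projects isomorphically onto $G$ \cite[I.5.1, Proposition 20]{Se}. We use the normal form theorem \cite[I.5.2, Theorem 11]{Se} as follows.

\begin{lem}[Britton's lemma]\label{britton}
If a word $g_0e_1\cdots e_ng_n$ from $v$ to $v$, with $n\geq1$, has its value in $A_v$, there is an index $1\le i<n$ such that $\tilde e_i$ and $e_{i+1}$ are the same edge $e$, and $g_i$ is a power of $a_{o(e)}^{\lambda_e}$. \qed
\end{lem}

\section{Computing the rank}

Fix a labelled graph $\Gamma$, representing $G$.

\begin{dfn}[plateau \cite{Le}]\label{plateau}
For $p$ prime, a \emph{$p$-plateau} is a non-empty connected subgraph $P$ such that an oriented edge $e$ with origin in $P$ lies in $P$ exactly when $p\nmid\lambda_e$. A \emph{plateau} is a $p$-plateau for some $p$. We denote by $\mu(\Gamma)$ the least size of a subset of $V$ which meets all plateaux.
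\end{dfn}

Since $\Gamma$ itself is a $p$-plateau for $p$ large, such a subset is never empty.

\begin{thm}\label{rank}
One has $\rk(G)=\beta(\Gamma)+\mu(\Gamma)$. A generating set of this size may be extracted from any standard generating set.
\end{thm}

We first interpret plateaux in terms of subgroups. Let $f:X\to\Gamma$ be a morphism of graphs, for instance the identity of $\Gamma$. For a vertex $x$ and an oriented edge $\alpha$ of $X$, we abbreviate $a_{f(x)}$, $A_{f(x)}$, $\lambda_{f(\alpha)}$ to $a_x$, $A_x$, $\lambda_\alpha$.

\begin{dfn}[closed family, $H^S$]
A family of subgroups $H_x\subset A_x$, indexed by the vertices of $X$, is \emph{closed} if
\[
a_x^{k\lambda_\alpha}\in H_x\iff a_y^{k\lambda_{\tilde\alpha}}\in H_y
\]
for every edge $\alpha$ from $x$ to $y$ and every $k\in\Z$. Given a set $S$ of vertices of $X$, we let $H^S$ be the smallest closed family with $H_x=A_x$ for all $x\in S$ (the intersection of all such families).
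\end{dfn}

If $q:X\to X'$ is a morphism commuting with the maps to $\Gamma$, a closed family on $X'$ pulls back to a closed family on $X$. Hence
\begin{equation}\label{mono}
q(S)\subset S'\quad\Longrightarrow\quad H^S_x\subset H^{S'}_{q(x)}\ \text{ for all }x.
\end{equation}

The second half of the next proof is the argument of \cite[Proposition 3.9]{Le}.

\begin{lem}\label{closed}
A set $S\subset V$ meets all plateaux if and only if $H^S_v=A_v$ for all $v\in V$.
\end{lem}

\begin{proof}
Suppose that $S$ misses a $p$-plateau $P$. Put $H_v=\langle a_v^p\rangle$ for $v\in P$, and $H_v=A_v$ otherwise. This family is closed: both sides of the equivalence mean $p\mid k$ for an edge of $P$, and both always hold for any other edge. So $H_v^S\neq A_v$ for $v\in P$.

Now suppose that $S$ meets all plateaux, and write $H^S_v=\langle a_v^{d_v}\rangle$ with $d_v\ge0$. For an edge $e$ from $v$ to $w$, closedness says that
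\[
\frac{d_v}{d_v\wedge\lambda_e}=\frac{d_w}{d_w\wedge\lambda_{\tilde e}} .
\]
As $d_v=1$ on $S\ne\emptyset$ and $\Gamma$ is connected, no $d_v$ is zero. Assume that a prime $p$ divides some $d_v$, and let $W$ be the set of vertices where the $p$-adic valuation of $d_v$ is largest. If $v\in W$ and $p\nmid\lambda_e$, the equality forces $w\in W$ and $p\nmid\lambda_{\tilde e}$. Thus $W$ and these edges form a subgraph whose components are $p$-plateaux. They miss $S$, a contradiction. So all $d_v$ equal 1.
\end{proof}

\begin{dfn}[diagram, cost]
A \emph{diagram} consists of a finite connected graph $X$, a morphism $f:X\to\Gamma$ which is onto on vertices, a set $S$ of \emph{marked} vertices of $X$, and an element $c_\alpha\in A_{o(\alpha)}$ for each oriented edge $\alpha$ of $X$. Its \emph{cost} is $\beta(X)+|S|$.
\end{dfn}

Set $[\alpha]=c_\alpha\, f(\alpha)\, c_{\tilde\alpha}\m\in\Pi$, so that $[\tilde\alpha]=[\alpha]\m$. The elements \emph{read} along a path $\alpha_1\cdots\alpha_n$ with successive vertices $x_0,\dots,x_n$ are the products
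\[
h_0[\alpha_1]h_1\cdots[\alpha_n]h_n,\qquad h_i\in H^S_{x_i}.
\]
Those read along closed paths at $x$ form a subgroup $R_x$ of $\Pi_{f(x)}$. The diagram is \emph{generating} if $R_x=\Pi_{f(x)}$. This does not depend on $x$, because an element read along a path from $x$ to $y$ conjugates $R_x$ to $R_y$ and $\Pi_{f(x)}$ to $\Pi_{f(y)}$.

\begin{lem}\label{fold}
If a generating diagram has a vertex $x$ with $H^S_x\ne A_x$, then identifying two distinct edges with the same image in $\Gamma$, suitably chosen, yields a generating diagram of no greater cost.
\end{lem}

\begin{proof}
Read $a_x$ along a closed path at $x$ which is as short as possible. Its length is positive since $a_x\notin H_x^S$. Britton's lemma gives two consecutive edges $\tilde\alpha,\alpha'$ of the path, with $f(\alpha)=f(\alpha')=e$, such that the factor $h\in H^S_{o(\alpha)}$ between them satisfies $c_\alpha\m hc_{\alpha'}=a_{o(e)}^{k\lambda_e}$ for some $k$. Then
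\[
g:=[\alpha]\m h\,[\alpha']=c_{\tilde\alpha}\;a_{t(e)}^{k\lambda_{\tilde e}}\;c_{\tilde\alpha'}\m
\]
belongs to $A_{t(e)}$. Let $y=t(\alpha)$ and $y'=t(\alpha')$.

If $\alpha=\alpha'$, then $h=a_{o(e)}^{k\lambda_e}$ and $g=a_{t(e)}^{k\lambda_{\tilde e}}$. Closedness gives $g\in H^S_y$, so the path can be shortened, a contradiction. Hence $\alpha\neq\alpha'$. Also $\tilde\alpha\ne\alpha'$, because $\tilde e\ne e$.

Let $q:X\to X'$ identify $\alpha'$ with $\alpha$, and $y'$ with $y$. The merged edge keeps the elements $c_\alpha,c_{\tilde\alpha}$, and the other edges keep theirs. We choose the marks $S'$ so that $g\in H^{S'}_{q(y)}$.

$\bullet$ If $y=y'$, then $\beta(X')=\beta(X)-1$, and we take $S'=q(S\cup\{y\})$.

$\bullet$ If $y\ne y'$, then $\beta(X')=\beta(X)$, and we take $S'=q(S)$. In this case, before identifying, we replace $c_\eta$ by $gc_\eta$ for every edge $\eta$ with origin $y'$. Since $A_{y'}$ is abelian, the only effect on a product read along a path is to multiply it on the left by $g$ if the path starts at $y'$, and on the right by $g\m$ if it ends there. So $X$ is still generating, and $[\alpha]\m h[\alpha']$ has become trivial. We may thus assume $g=1$.

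In both cases the cost has not increased. By \eqref{mono} and the relation $[\alpha']=h\m[\alpha]g$, anything read along a path of $X$ can be read along its image in $X'$. Therefore $X'$ is generating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Fix a standard generating set, and a set $S\subset V$ of size $\mu(\Gamma)$ meeting all plateaux. Let $K\subset G$ be generated by the $\beta(\Gamma)$ stable letters and the $a_v$ with $v\in S$. The defining relations show that the family $(K\cap A_v)$ is closed. By Lemma \ref{closed}, $K$ contains every $a_v$, so $K=G$.

It remains to show that $r\geq\beta(\Gamma)+\mu(\Gamma)$ if $G\simeq\Pi_v$ is generated by $r$ elements. We may assume that $\Gamma$ has an edge, as otherwise $G=\Z$ and $\beta(\Gamma)+\mu(\Gamma)=1$. Write the generators as words from $v$ to $v$. After inserting cancelling pairs $e\tilde e$, the underlying paths have positive length and visit all vertices. A wedge of $r$ subdivided circles spelling these words, with no marks, is then a generating diagram of cost $r$.

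Among generating diagrams of cost at most $r$, take one with fewest edges, and denote its graph, morphism and marks by $X$, $f$, $S$. Lemma \ref{fold} gives $H^S_x=A_x$ for all $x$. By \eqref{mono}, applied to $f$, and Lemma \ref{closed}, the set $f(S)$ meets all plateaux. Hence $|S|\ge\mu(\Gamma)$. Killing all the groups $A_w$ in the equality $R_x=\Pi_{f(x)}$ shows that $f$ is onto on fundamental groups of graphs, so $\beta(X)\geq\beta(\Gamma)$. Thus $r\ge\beta(X)+|S|\ge\beta(\Gamma)+\mu(\Gamma)$.
\end{proof}

\begin{rem*}
We also recover the converse part of \cite[Proposition 3.9]{Le}: if the stable letters and the $a_v$ with $v\in S$ generate $G$, then $S$ meets all plateaux. Indeed $\Gamma$ itself, marked by $S$ and with all $c_e$ trivial, is then a generating diagram. No two of its edges have the same image, so Lemmas \ref{fold} and \ref{closed} apply.
\end{rem*}

\section{The rank of finite index subgroups}

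\begin{thm}\label{index}
Let $\ov G$ have finite index in a GBS group $G$. Then $\rk(G)\le\rk(\ov G)$.
\end{thm}

\subsection{A reduction}

This subsection follows \cite[Section 5]{Le}; we include the proofs. Let $T$ be the Bass-Serre tree of a labelled graph $\Gamma$ representing $G$. The group $\ov G$ acts on $T$ with finite quotient and infinite cyclic stabilizers. It is therefore represented by a labelled graph $\ov\Gamma=T/\ov G$, which comes with a morphism $\pi:\ov\Gamma\to\Gamma$.

Call a morphism \emph{open} if each edge $e$ of the target has a lift at (that is, with origin) each preimage of $o(e)$.

\begin{lem}\label{local}
The morphism $\pi$ is open. If $P\subset\Gamma$ is a plateau, each component $Q$ of $\pi\m(P)$ is a plateau of $\ov\Gamma$ or is \emph{ramified}, in the following sense: every edge $e\not\subset P$ with $o(e)\in P$ has at least two lifts at each vertex of $Q$ above $o(e)$.
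\end{lem}

\begin{proof}
For a vertex or edge $x$ of $\ov\Gamma$, choose $z$ in $T$ above it, and let $m_x=[G_z:\ov G_z]$ be the index of the stabilizers. Let $x$ be a vertex above $o(e)$. As a set acted on by $G_z\simeq\Z$, the edges above $e$ with origin $z$ form a copy of $\Z/\lambda_e\Z$, and the lifts of $e$ at $x$ are the orbits of $\ov G_z=m_x\Z$. So there are $k=m_x\wedge\lambda_e$ lifts $\ov e$, and each satisfies $|\lambda_{\ov e}|=|\lambda_e|/k$ and $m_{\ov e}=m_x/k$. In particular $\pi$ is open.

Let $P$ be a $p$-plateau. For $e\subset P$ we have $p\nmid k$, so $p\mid m_x$ if and only if $p\mid m_{\ov e}$. Since $Q$ is connected, $p$ divides all or none of the numbers $m_x$ for $x\in Q$. If it divides all of them, then $p\mid k$ whenever $e\not\subset P$, and $Q$ is ramified. If it divides none, then $p\nmid k$ for all edges at vertices of $Q$. Thus $p\mid\lambda_{\ov e}$ if and only if $p\mid\lambda_e$, and $Q$ is a $p$-plateau.
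\end{proof}

\begin{lem}\label{betti}
An open morphism $Y'\to Y$ of finite connected graphs is onto, and $\beta(Y')\geq\beta(Y)$.
\end{lem}

\begin{proof}
Paths can be lifted, so the morphism is onto. Lift a closed path of $Y$ again and again. As fibres are finite, some positive power of it has a closed lift. So $H_1(Y';\Q)\to H_1(Y;\Q)$ is onto.
\end{proof}

This lemma applies to $\pi$, and to its restrictions $Q\to P$. By Theorem \ref{rank}, it now suffices to prove:

\begin{prop}\label{count}
Let $S$ be a set of vertices meeting all plateaux of $\ov\Gamma$, and let $N=\beta(\ov\Gamma)-\beta(\Gamma)+|S|$. Then $\mu(\Gamma)\le N$.
\end{prop}

\subsection{The count}

We choose a root $v_0$ in $\Gamma$ and place tokens on the other vertices. There may be too many tokens, but each plateau avoiding $v_0$ will hold so many that the surplus can be thrown away.

\begin{proof}[Proof of Proposition \ref{count}]
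Fix $s\in S$, and note that $N\ge1$ by Lemma \ref{betti}. Let $n_v$ and $n_e$ be the numbers of preimages of a vertex $v$ and of an edge $e$ of $\Gamma$. As $\pi$ is open, $n_e\ge n_v$ when $v$ is an endpoint of $e$. For any subgraph $Y\subset\Gamma$ we have, summing over non-oriented edges,
\begin{equation}\label{euler}
\sum_{e\subset Y}(n_e-1)-\sum_{v\in Y}(n_v-1)=\chi(Y)-\chi(\pi\m(Y)).
\end{equation}

Let $n=\min_v n_v$. Among the vertices with $n_v=n$, let $v_0$ be one closest to $\pi(s)$. Direct each non-oriented edge so that the distance to $v_0$ does not decrease along it, and write $e\to v$ if $e$ is directed into $v$. Let $\sigma(v)$ be the number of points of $S\setminus\{s\}$ above $v$, and define
\[
\omega(v)=\sigma(v)+\sum_{e\to v}(n_e-1)-(n_v-1).
\]
We write $\omega(Y)$ and $\sigma(Y)$ for the sums over the vertices of $Y$.

By \eqref{euler}, $\omega(\Gamma)=N-1$. Clearly $\omega(v_0)\geq-(n-1)$. Every $v\ne v_0$ has an incoming edge, so $\omega(v)\geq0$; we place $\omega(v)$ tokens on it. Altogether there are at most $(N-1)+(n-1)$ tokens.

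We claim that \emph{a plateau $P$ not containing $v_0$ holds at least $n$ tokens}. The proposition follows. Indeed, after discarding at most $n-1$ tokens we are left with at most $N-1$, and their positions, together with $v_0$, meet all plateaux.

To prove the claim, take a geodesic from $v_0$ to a vertex of $P$, choosing this vertex to be $\pi(s)$ if $\pi(s)\in P$. Let $u$ be its first vertex in $P$, and $e$ the edge before $u$. Then $e\to u$ and $e\not\subset P$.

Suppose that $\pi\m(P)$ has $i+j$ components, of which exactly $i$ are plateaux. By Lemma \ref{betti}, each component maps onto $P$ and has Betti number at least $\beta(P)$, so $\chi(P)-\chi(\pi\m(P))\ge1-i-j$. In the sum $\omega(P)$, drop the terms coming from edges other than $e$ and those of $P$. By \eqref{euler},
\[
\omega(P)\ \ge\ \sigma(P)+(n_e-1)+(1-i-j).
\]
The $j$ components which are not plateaux are ramified by Lemma \ref{local}, and each contains a preimage of $u$. Hence $n_e\ge n_u+j$, and
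\[
\omega(P)\ \geq\ n_u+\sigma(P)-i .
\]
Each of the other $i$ components meets $S$. If $\pi(s)\notin P$, this gives $\sigma(P)\ge i$, so $\omega(P)\ge n_u\geq n$. If $\pi(s)\in P$, it only gives $\sigma(P)\geq i-1$. But then $u$ is strictly closer to $\pi(s)$ than $v_0$ is, so $n_u\ge n+1$ by the choice of $v_0$, and again $\omega(P)\ge n$.
\end{proof}

\begin{rem*}
The function $\omega$ was suggested by the divisor ``indegree minus one'' of a directed graph, which is used in the Riemann-Roch theory of Baker and Norine \cite{BN}. Apart from $\sigma$, it is the difference between the push-forward of this divisor from $\ov\Gamma$ and the same divisor on $\Gamma$.
\end{rem*}

\begin{thebibliography}{9}

\bibitem{BN} M.~Baker, S.~Norine, \emph{Riemann-Roch and Abel-Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

\bibitem{Du} M.~J.~Dunwoody, \emph{Folding sequences}, The Epstein birthday schrift, Geom. Topol. Monogr. 1 (1998), 139--158.

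\bibitem{KWM} I.~Kapovich, R.~Weidmann, A.~Myasnikov, \emph{Foldings, graphs of groups and the membership problem}, Internat. J. Algebra Comput. 15 (2005), 95--128.

\bibitem{Le} G.~Levitt, \emph{Generalized Baumslag-Solitar groups: rank and finite index subgroups}, Ann. Inst. Fourier 65 (2015), 725--762. Statements are numbered as in arXiv:1304.7582.

\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{St1} J.~R.~Stallings, \emph{A topological proof of Grushko's theorem on free products}, Math. Z. 90 (1965), 1--8.

\bibitem{St2} J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

\end{thebibliography}

\end{document}
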